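\documentclass[letterpaper,12pt]{llncs}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\def\idtt#1{\ensuremath{\mathtt{#1}}}
\def\rankop{\idtt{rank}}
\def\selop{\idtt{select}}
\def\topv{\idtt{top}}
\def\CSA{\mathrm{CSA}}
\def\tsa{t_{\mathrm{SA}}}
\def\tse{t_{\mathrm{search}}}
\def\plog{\mathrm{polylog}(n)}
\def\etal{{\em et al.}}

\begin{document}

\title{Top-$k$ Document Retrieval in Optimal Space and Near-Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\normalsize
The top-$k$ document retrieval problem is to index a collection of strings, of total length $n$ over an alphabet of size $\sigma$, so that for any pattern and any $k$ we can list the $k$ strings in which the pattern occurs most often. We show that any compressed suffix array (CSA) of the collection, extended with $o(n)$ bits, can answer such a query with one pattern search and $k(\lg\lg n)^{O(1)}$ suffix array accesses. The best previous index of this size makes $O(k\lg^2k\lg^\epsilon n)$ accesses, and the one that makes $O(k)$ accesses adds $O(n\lg\lg n)$ bits to the CSA.

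In particular, for every alphabet and every constant $\epsilon>0$, we obtain an index of $O(n\lg\sigma)$ bits that answers queries for a pattern of length $p$ in $O(p/\lg_\sigma n+k\lg^\epsilon n)$ time. Up to a $(\lg\lg n)^{O(1)}$ factor in the number of accesses, this settles the problem of optimal top-$k$ retrieval in compact space left open by Navarro and Nekrich (SODA 2025).
\end{abstract}

\section{Introduction}

The {\em term frequency} of a pattern $P[1..p]$ in a string, or {\em document}, is the number of times $P$ occurs in it. In the {\em top-$k$ document retrieval} problem we preprocess $D$ documents of total length $n$, over an alphabet of size $\sigma$, so as to report the $k$ documents with the highest term frequency for a query $(P,k)$. This is the basic form of ranked search on collections that cannot be split into words, such as biological sequences. Navarro's survey~\cite{Nav14} describes its applications.

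With $O(n)$ words the problem is well understood. Hon, Shah and Vitter~\cite{HSV09} achieved $O(p+k\lg k)$ query time, and Navarro and Nekrich~\cite{NN17} reached the optimal $O(p/\lg_\sigma n+k)$. The documents themselves take only $n\lg\sigma$ bits, however, so much work has gone into indexes built on a {\em compressed suffix array} (CSA). A CSA takes $|\CSA|$ bits, finds the suffix array range of $P$ in time $\tse$, and reads a suffix array cell in time $\tsa$. As it takes one such access to identify a document, the natural target is $|\CSA|+o(n)$ bits, usually called optimal space, together with $O(k)$ accesses.

Hon, Shah and Vitter~\cite{HSV09} used $2|\CSA|+o(n)$ bits and $O(k\lg^{3+\epsilon}n)$ accesses, where $\epsilon>0$ is any constant. After several improvements, including those of Belazzougui~\etal~\cite{BNV13}, Hon~\etal~\cite{HSTV13} reduced the accesses to $O(k\lg k\lg^\epsilon n)$ in the same space. Tsur~\cite{Tsu13} was the first to reach optimal space, with $O(k\lg k\lg^{1+\epsilon}n)$ accesses. Navarro and Thankachan~\cite{NT14} lowered this to $O(k\lg^2k\lg^\epsilon n)$, which to our knowledge is still the best bound in optimal space.

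Most recently, Navarro and Nekrich~\cite{NN25} obtained query time $O(\tse+k(\tsa+\lg\lg n))$ using $|\CSA|+O(n\lg\lg n)$ bits. They point out that solving the problem optimally in space close to $O(n\lg\sigma)$ bits is open. Their own index exceeds $O(n\lg\sigma)$ bits whenever $\lg\sigma=o(\lg\lg n)$, as for binary strings or DNA. On such alphabets, the fastest known index of $O(n\lg\sigma)$ bits spends $O(\lg k\lg^\epsilon n)$ time per document~\cite{HSTV13}.

\paragraph{Our results.}
We give an index of $|\CSA|+o(n)$ bits that reports the top $k$ documents, in order and with their exact term frequencies, in time
\[
O\bigl(\tse+k\,\tsa\,(\lg\lg n)^{O(1)}\bigr).
\]
It works with any CSA, and queries are deterministic. More generally, $O(n/t)$ extra bits suffice for $t^{O(1)}$ accesses per document, whenever $\lg\lg n\le t\le\lg^{1/4}n$. For $k=n^{\Omega(1)}$, the overhead per document in optimal space thus drops from $O(\lg^{2+\epsilon}n)$ to $(\lg\lg n)^{O(1)}$. Standard CSAs then give $O(\lg^\epsilon n)$ time per document in $O(n\lg\sigma)$ bits for every alphabet, and $O(\lg^{1+\epsilon}n)$ time per document in high-order entropy space for polylogarithmic alphabets. These are the bounds those CSAs need just to locate an occurrence. When $O(n\lg\lg n)$ extra bits are affordable, the index of Navarro and Nekrich remains faster than ours.

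Earlier compressed indexes store candidate lists at sampled suffix tree nodes, separately for each power of two $k$. Since there are $\lg n$ such values, the samples must be sparse, and the query must scan long stretches between them. We instead divide the suffixes into groups so that each group needs lists for only $O(\lg\lg n)$ values of $k$, or none at all. Writing down the group of each suffix would take $\Theta(n\lg\lg n)$ bits. We therefore design the groups so that the group of a suffix can be {\em computed} from its rank and its document, and we enumerate the members of a group by function inversion.

\section{Preliminaries}

We use a RAM with words of $\Theta(\lg n)$ bits and assume that $n$ exceeds a suitable constant. Until Section~\ref{sec:docs} we study the following problem. An array $E[1..n]$ of {\em colors} from $[1..n]$ can be read in time $t_E\ge1$ per cell. A family $\mathcal F$ of intervals of $[1..n]$ is {\em laminar}, that is, any two of them are nested or disjoint. Let $f_v(d)$ be the number of occurrences of color $d$ in interval $v$. A query gives $k$ and the endpoints of some $v\in\mathcal F$. It asks for $k$ colors with the largest $f_v$, breaking ties arbitrarily, or for all the colors in $v$ if there are fewer. At query time we can read $E$ and our index, but not $\mathcal F$.

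We fix an integer $t$ with $\lg\lg n\le t\le\lg^{1/4}n$ and set
\[
\ell=\lceil\lg n\rceil+1,\qquad \lambda=\lceil\lg\ell\rceil,\qquad \tau=t\lambda^2 .
\]
Our space budget is $O(n\lambda^2/\tau)=O(n/t)$ bits, which covers terms of the form $n\lambda^2/\ell$ and $n\tau/\ell$. A {\em unit} is $t^{O(1)}t_E$ time, so powers of $\lambda$ and $\tau$ vanish when we count units. All hidden exponents, including those in $\plog$, are absolute constants.

\begin{lemma}[\cite{AT07}]\label{lem:dict}
A set of $M=n^{O(1)}$ keys of $O(\ell)$ bits can be kept in $O(M\ell)$ bits under insertions, deletions, and predecessor and successor searches, each in $O(\lambda^2)$ worst-case time.
\end{lemma}

Objects stored in this way, with $O(\ell)$ bits of satellite data, are said to be stored {\em explicitly}. Lemma~\ref{lem:dict} also lets a query sort or group items in $O(1)$ units each.

A {\em record} is a triple (time, color, value), where the values of each color increase over time. A path-copying persistent search tree, ordered by value, gives the next lemma.

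\begin{lemma}[\cite{ST86}]\label{lem:records}
A set of $M$ records can be stored in $O(M\ell^2)$ bits so that, for any time and any $k$, the $k$ colors with the largest values recorded by that time can be listed with those values in $O(\ell+k)$ time.
\end{lemma}

We also use the following standard representation of {\em sparse sets}.

\begin{lemma}\label{lem:sparse}
A set of $M$ keys from a universe of size $n\cdot\plog$, each with an $O(\lambda)$-bit value, can be stored in $O(M\lambda+n/\ell)$ bits with lookup, $\rankop$ and $\selop$ in $O(1)$ units.
\end{lemma}
\begin{proof}
Cut the universe into $O(n/\ell^2)$ chunks of size $\plog$. List the keys in order, each as an offset in its chunk, and store explicitly the number of keys before each chunk. Lookup and $\rankop$ are binary searches in one chunk, and $\selop$ is a predecessor search on the counts. \qed
\end{proof}

Our query algorithms collect lower bounds on frequencies. The {\em estimate} $Z(d)\le f_v(d)$ is the best lower bound found for $d$, initially $0$, and $z$ is the $k$-th largest estimate ($0$ if fewer than $k$ are positive). Color $d$ is {\em settled} if $f_v(d)\le\max(Z(d),z)$. More generally, the estimates {\em settle} a function $g\le f_v$ if $g(d)\le\max(Z(d),z)$ for all $d$. Raising estimates preserves both properties, so we can run several procedures and keep the best estimate for each color.

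\begin{lemma}\label{lem:settle}
(a) If $k$ settled colors have frequency at least $f$, then $z\ge f$. (b) If all colors are settled, the (at most) $k$ colors with the largest positive estimates answer the query, and their estimates are exact.
\end{lemma}
\begin{proof}
(a) If $z<f$, then those $k$ colors have estimates at least $f$, a contradiction. (b) A reported color has $Z(d)\ge z$, so $f_v(d)=Z(d)\ge z$. Any other color has $Z(d)\le z$, so $f_v(d)\le z$. \qed
\end{proof}

\section{Two Succinct Building Blocks}

\subsection{Supporting Rank and Select on Computed Labels}

Succinct indexes add $\rankop$ and $\selop$ to a read-only string~\cite{BHMR11,GOR10}, but those constructions take $\Omega(n)$ bits. To go below this we use Hellman's method for inverting functions~\cite{Hel80,FN99}. Inversion that reports all preimages has been studied recently~\cite{DGYZ26,KK26}. We need it only on polylogarithmic domains, for which we give a direct proof.

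\begin{lemma}\label{lem:label}
Let $\Lambda$ be a sequence of $O(n)$ labels from an alphabet of size $\sigma'=\plog$, each computable in $O(1)$ units. With $O(n\lambda/\tau)$ bits we can compute, in $O(1)$ units, the number $\rankop_y(i)$ of labels $y$ in $\Lambda[1..i]$ and the position $\selop_y(j)$ of the $j$-th label $y$.
\end{lemma}
\begin{proof}
Cut $\Lambda$ into chunks of length $C=\sigma'\ell^6$, padding the last one. For each chunk and label, store explicitly the number of earlier occurrences. Inside a chunk, cut the occurrences of each label into {\em batches} of $\tau$, the last possibly shorter. Store the sorted pairs (label, first position) of the $O(C/\tau)$ batches, in $O(\lambda)$ bits each. A binary search then finds the batch $\varphi(x)$ of any position $x$ of the chunk in $O(1)$ units. The same data tell which batch a $\rankop$ or $\selop$ query must inspect, so it remains to list $\varphi^{-1}(b)$ for a given batch $b$.

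Let $s=\tau^2$ and $a=\lfloor C/(4\tau s^2)\rfloor\ge C/(6\tau s^2)$. A {\em table} is built from a uniformly random function $r:[1..C]\to[1..C]$ by generating $a$ chains in turn. Each chain starts at an independent uniform position $x_1$ and continues with $x_{i+1}=r(\varphi(x_i))$ up to $x_s$. It is {\em clean} if its $s$ values of $\varphi$ differ from each other and from those of all earlier chains. For each clean chain we store $x_1$ under the key $\varphi(x_s)$. Given $b$, we compute $b_0=b$ and $b_{i+1}=\varphi(r(b_i))$ up to $b_{s-1}$, and regenerate the chain of every $b_i$ that is a key. This takes $O(s^2)$ evaluations and finds every member of $\varphi^{-1}(b)$ that lies on a clean chain.

Fix a position $x$ and indices $i\le s$ and $j\le a$, and reveal $r$ as the chains are generated. Each generated position is either a fresh uniform draw or a repeat of an earlier position. It is fresh if it starts a chain or if the preceding value of $\varphi$ was new. At most $as\tau\le C/(4s)$ positions ever belong to batch $\varphi(x)$ or to a batch already seen. Hence the first $j-1$ chains avoid batch $\varphi(x)$ with probability at least $1-1/(4s)$. Given this, chain $j$ is clean and has $x_i=x$ with probability at least $(1-1/(4s))^{s-1}/C$. The joint probability is at least $3/(4C)$, and these events are disjoint for different $(i,j)$. So $x$ lies on a clean chain with probability at least $3as/(4C)\ge1/(8\tau s)$.

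We build $J=\lceil8\tau s\ln\tau\rceil$ independent tables, so that $x$ is missed with probability at most $1/\tau$. Missed positions are stored in a list sorted by batch. The $J$ functions $r$ are shared by all chunks and take $\plog$ bits. Each chunk has at most $Ja=O(C/\tau)$ chains, and some outcome of the random choices misses $O(n/\tau)$ positions overall. Each chain or missed position takes $O(\lambda)$ bits, and listing a batch takes $O(Js^2)=\tau^{O(1)}$ evaluations. \qed
\end{proof}

\subsection{Candidate Lists}

Consider a sequence of $m$ {\em elements}, each with a color and a positive integer weight, and a laminar family of intervals of this sequence. Let $g_v(d)$ be the total weight of color $d$ in $v$. Elements of weight above $1$ are {\em heavy}, and $m'$ is their number. The next lemma is a weighted form of the node sampling of Hon, Shah and Vitter~\cite{HSV09}, with a square-root bound on candidates of the kind used in~\cite{BNV13,Tsu13,NT14}.

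\begin{lemma}\label{lem:cand}
For all integers $K,\theta\ge1$ we can mark $O(m/(K\theta^2))$ intervals of the family, and give each marked $u$ a set $U(u)$ of $O(K\theta^2)$ colors, so that the sets have total size $O(m/\theta+m')$ and the following hold for each $v$ in the family.
\begin{enumerate}
\item If $v$ contains no marked interval, then $|v|\le K\theta^2$. Otherwise it contains a unique maximal one, its {\em anchor} $u$, and $|v\setminus u|\le K\theta^2$.
\item If $v$ has anchor $u$, $d\notin U(u)$ and $g_v(d)>0$, then $K$ colors of $U(u)$ have weight at least $g_v(d)$ in $v$.
\end{enumerate}
The intervals with anchor $u$ form a chain. The largest of them minus $u$ is the {\em margin} of $u$, and different margins are disjoint.
\end{lemma}
\begin{proof}
Proceeding bottom-up, mark $v$ if more than $K\theta^2$ of its elements lie outside its marked proper subintervals, or if it has at least two maximal marked proper subintervals. The first rule applies at most $m/(K\theta^2)$ times, since it counts disjoint sets of elements. The second applies fewer times, since every minimal marked interval is due to the first. This gives item 1. If $v_1\subset v_2$ have different anchors $u_1$ and $u_2$, then $u_1\subset u_2$. As $v_1$ meets $u_2$ and cannot contain it, $v_1\subset u_2$. Thus the margins are disjoint.

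Let $\mu$ be the $K$-th largest value of $g_u$, or $0$ if fewer than $K$ are positive. We put in $U(u)$:
(i) the $K$ colors with the largest positive $g_u$;
(ii) the colors with a heavy element, or at least $\theta$ elements, in the margin;
(iii) for each integer $f$ with $\mu<f<\mu+\theta$, the first $K$ colors to reach weight at least $f$ along the chain.
Ties are broken arbitrarily, and we take all qualifying colors if there are fewer than $K$. These are $O(K\theta)$ colors, plus one for each heavy element of the margin.

If $d\notin U(u)$, then $g_u(d)\le\mu$ by (i), so $f=g_v(d)<\mu+\theta$ by (ii). The $K$ colors of item 2 are given by (i) if $f\le\mu$, and by (iii) otherwise. \qed
\end{proof}

If the marked intervals are sorted by left endpoint, and then by decreasing length, the anchor of $v$ is the first one that does not precede $v$, provided it lies inside $v$.

We call such a sequence and family an {\em instance} if each element also has an integer {\em hint} and two conditions hold. First, the color, weight and hint of the $i$-th element can be obtained in $O(1)$ units. Second, whenever $g_v(d)>0$, some element of color $d$ in $v$ has a hint within $\plog$ of $g_v(d)$.

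When $K$ is close to $m$, a candidate can be named in $O(\lambda)$ bits by the position of one of its occurrences. This device has been used for top-$k$ retrieval~\cite{BNV13,Tsu13} and for range majorities~\cite{GHN20}.

\begin{lemma}\label{lem:dense}
For an instance and an integer $K\ge m/\plog$, there is a structure of $O((m/\tau+m')\lambda+\ell)$ bits that, given $v$ in the family, computes lower bounds on $g_v$ in $O(K)$ units. They settle $g_v$ if $K\ge k$ or if the instance has at most $K$ colors.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cand} with $\theta=\tau$. For each marked $u$ and each $d\in U(u)$ with $g_u(d)>0$, choose an element of color $d$ in $u$ with a close hint. Store its index and the difference between $g_u(d)$ and the hint. To encode the indices, split $[1..m]$ into $K$ buckets of size $\plog$, and write the number of indices per bucket in unary, followed by their offsets. The list takes $O(K+|U(u)|\lambda)$ bits. The endpoints of $u$ and a pointer to its list take $O(\lg m+\lambda)=O(K\lambda)$ bits. Summing over the marked intervals gives the space bound.

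There are $\plog$ marked intervals, so binary search finds the anchor $u$ of $v$ in $O(\lambda)$ time. If there is none, we scan $v$. Otherwise we decode the list of $u$, scan $v\setminus u$, and add up the weights of each color. The totals are exact on $U(u)$ and are lower bounds elsewhere. By item 2 of Lemma~\ref{lem:cand}, a total can fall short of $g_v(d)$ only if $K$ other colors have totals at least $g_v(d)$. \qed
\end{proof}

\section{Compressed Top-$k$ Data Structures}

If $|v|\le k$, we answer the query by scanning $v$. Otherwise we call the query {\em small} if $k\le\ell^{11}$ and {\em large} if $k>\ell^{11}$. Small queries involve only $O(\lambda)$ powers of two, so we can afford candidate lists for each of them. Large queries need the grouping, but they can absorb an additive cost of $O(\ell^{11})$ units.

\subsection{Supporting Small Queries}

We build the following for each power of two $K<2\ell^{11}$. First, we cover $E$ with windows of length $2K\ell^4$ that start every $K\ell^4$ positions. Each window is an instance with weights $1$, hints $0$, and the intervals of $\mathcal F$ that it contains.

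Second, we apply Lemma~\ref{lem:cand} to $E$ and $\mathcal F$, with weights $1$ and $\theta=\ell^2$. We store explicitly each marked $u$, the boundaries of its margin, and the colors $d\in U(u)$ with their values $f_u(d)$, sorted by those values. The margin of $u$ forms an instance whose intervals are the sets $v\setminus u$, for the $v$ with anchor $u$. For each $d\in U(u)$ that occurs in the margin, we pick an occurrence in the smallest such set that has one. We give it weight $1+f_u(d)$ and store its position explicitly. All other weights are $1$. Elements of color $d$ have hint $f_u(d)$ if $d\in U(u)$, and hint $0$ otherwise. The weight of $d$ in $v\setminus u$ is then at most $f_v(d)$, with equality if $d\in U(u)$ and $d$ occurs in $v\setminus u$.

Every window and margin gets the structure of Lemma~\ref{lem:dense} for this $K$.

\begin{lemma}\label{lem:small}
Small queries can be answered in $O(k)$ units using $O(n\lambda^2/\tau)$ bits.
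\end{lemma}
\begin{proof}
Take $K$ with $k\le K<2k$. If $|v|\le K\ell^4$, then $v$ lies in a window, and its structure settles every color. Otherwise $v$ has an anchor $u$. We query the margin instance, and we take $f_u(d)$ as an estimate for the first $K$ colors $d$ of $U(u)$, which settles $f_u$. A color of $U(u)$ is settled by the former step if it occurs in $v\setminus u$, and by the latter if not. The remaining colors are settled by Lemmas~\ref{lem:cand} and~\ref{lem:settle}(a).

For each of the $O(\lambda)$ values of $K$, the instances have total length $O(n)$. There are $O(n/\ell^2)$ instances, explicit objects and heavy elements. Each $K$ thus costs $O(n\lambda/\tau+n/\ell)$ bits. \qed
\end{proof}

\subsection{Decomposing Large Queries}

We use a variant of heavy-path decomposition~\cite{ST83}. Add $[1..n]$ to $\mathcal F$ and consider only the intervals of length at least $2^{4\lambda}\ge\ell^4$, which include those of all large queries. The {\em level} of $v$ is $\lfloor\lg|v|\rfloor$. An interval cannot contain two disjoint intervals of its own level. Hence the intervals of each level split into chains, called {\em paths}, whose largest members $\topv(h)$ are disjoint.

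The parent of path $h$ is the path with the smallest top that properly contains $\topv(h)$. In the resulting tree, every path has depth $\delta(h)<\ell$, and paths of equal depth have disjoint tops. If $v\in h$, the top of any proper descendant of $h$ is inside $v$ or disjoint from it. The {\em home} of a position is the deepest path whose top contains it.

There are $O(n/\ell^4)$ paths. We store explicitly the top, the depth and the array of ancestors of each, in $O(n/\ell^2)$ bits overall. Predecessor searches give the path of an interval and the home of a position in $O(1)$ units.

Let $w=\ell^4$, $W=\ell^8$ and $R=\ell^3$. Color $d$ is {\em frequent} on $h$ if $f_{\topv(h)}(d)\ge W$, in which case it is also frequent on the ancestors of $h$. There are at most $n\ell/W=n/\ell^7$ such pairs $(d,h)$, and we store them explicitly. For a query $v\in h$, Section~\ref{sec:frequent} settles the colors that are frequent on $h$. Section~\ref{sec:owners} divides the others into two kinds, which are settled in Sections~\ref{sec:closed} and~\ref{sec:open}.

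\subsection{Supporting Frequent Colors}\label{sec:frequent}

Let $v_1\subset v_2\subset\cdots$ be the intervals of $h$. We {\em sweep} $\topv(h)$ as follows. We traverse $v_1$ from left to right. Then, for each $i>1$, we traverse the left part of $v_i\setminus v_{i-1}$ leftwards and its right part rightwards. {\em Time} is the number of positions swept, so at time $|v_i|$ we have swept exactly $v_i$. The top of each child of $h$ is swept without interruption.

Each color $d$ frequent on $h$ has a counter, initially $0$. When the sweep completes the top of a child on which $d$ is frequent, the counter makes a {\em jump}, growing by the frequency of $d$ in that top. Each occurrence of $d$ outside those tops is a {\em step}, which adds $1$ when it is swept. Simultaneous operations are ordered arbitrarily. At time $|v|$, for $v\in h$, the counter equals $f_v(d)$. A position is a step on at most one path, and there are at most $n/\ell^7$ jumps over all paths.

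A {\em run} of {\em band} $q$ is a sequence of $w$ steps that takes one counter from $qw$ to $(q+1)w$. There are at most $n/w$ runs. Before, between and after the jumps of a counter, each stretch of steps has fewer than $2w$ steps outside runs, so there are $O(n/\ell^3)$ such steps in total. Let $N_q$ be the number of runs of band $q$ in the whole sweep of $h$. At any moment of the sweep, define
\[
\rho_q=N_q+\bigl|\{d:\text{the counter of $d$ is at least $(q+1)w$}\}\bigr| .
\]
For $N_q\ge1$, the {\em class} of band $q$ is $\lfloor\lg\rho_q\rfloor$. It never decreases and takes $O(\ell)$ values. Each step of a run receives the class that its band has just before the step. The steps of one run with one class form a {\em segment}, so there are $O(n\ell/w)=O(n/\ell^3)$ segments. A segment is {\em in progress} after its first step and before its last.

\begin{lemma}\label{lem:progress}
At any moment of a sweep, fewer than $2^{j+1}$ segments of class $j$ are in progress.
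\end{lemma}
\begin{proof}
Let $q$ be the lowest band among those segments. As classes never decrease, band $q$ currently has class $j$. At most $N_q$ of the segments are in band $q$. The others belong to distinct colors whose counters are at least $(q+1)w$. Their total number is at most $\rho_q<2^{j+1}$. \qed
\end{proof}

For each path and class $j$, we cut time into {\em eras}. One era begins with the first step of the first segment of class $j$, and a new one begins after every $2^{j+1}$ segments have started, with the first step of the next. By Lemma~\ref{lem:progress}, an era meets at most $2^{j+2}$ segments of class $j$. Cutting these segments at the era boundaries yields {\em pieces}, and at most doubles their number.

A piece of color $d$ has no jump between its steps. It therefore consists of all the occurrences of $d$ in at most two intervals of $E$, which we trim so that they begin and end with $d$. These intervals are disjoint for each color. We store them explicitly, keyed by color and left endpoint, so one access to $E$ and one predecessor search find the piece of a position. We label a position $(\delta(h),j)$ if it is in a piece of class $j$ on $h$, and $\bot$ if it is in no piece. We index these labels with Lemma~\ref{lem:label}.

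The steps of class $j$ in one era form an instance, whose intervals are its intersections with the $v\in h$. These steps occupy at most two ranges among the positions labeled $(\delta(h),j)$. We store those ranges explicitly, so $\selop$ reaches any element and $\rankop$ translates $v$. A step of band $q$ has hint $qw$. All weights are $1$, except that of the first step of each piece, which is stored with the piece. It equals the counter after that step, minus the counter after the previous step of the same color in the instance (or minus $0$ if there is none). The weights telescope, so $g_v(d)$ is the value of the counter after the last step of $d$ in the instance that lies in $v$.

The instance has at most $2^{j+2}$ colors and $2^{j+2}w$ elements. We build Lemma~\ref{lem:dense} on it for each of the $O(\lambda)$ powers of two $K\ge1$ with $2^j/(R+1)\le K\le2^{j+2}$.

Finally, we use Lemma~\ref{lem:records} on each path to record the counter after the following operations:
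\begin{enumerate}
\item each jump, and each step outside runs;
\item the last step of each piece, which includes the last step of each run;
\item for each band $q$ and each integer $f\in(qw,(q+1)w]$, the first $\lfloor N_q/R\rfloor$ steps of runs that bring a counter to $f$.
\end{enumerate}

\begin{lemma}\label{lem:frequent}
For a large query $v\in h$, the colors frequent on $h$ can be settled in $O(k)$ units using $O(n\lambda^2/\tau)$ bits.
\end{lemma}
\begin{proof}
We take the $k$ largest values recorded by time $|v|$ as estimates. Then, for each class $j$ with $2^j\le k(R+1)$, we query the last era of class $j$ begun by time $|v|$, if any. We use the smallest power of two $K\ge\min(k,2^{j+2})$, which is one of those built. These values of $K$ add up to $O(k\lambda)$, so the cost is $O(k+\ell)=O(k)$ units.

Let $d$ be frequent on $h$, with $f=f_v(d)>0$. If the last operation on its counter by time $|v|$ is recorded, then $d$ is settled. Otherwise that operation is a step of a piece that continues after time $|v|$. Let $q$ and $j$ be the band and class of the piece. At time $|v|$, band $q$ has class $j$ and the era of the piece is current. If $2^j\le k(R+1)$, we queried that era. As it has $g_v(d)=f$, color $d$ is settled.

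Otherwise $\rho_q>k(R+1)$, which leaves two cases. If $N_q>kR$, then, since the step of $d$ was not recorded, at least $k$ other colors reached $f$ before it and were recorded. If $N_q\le kR$, then more than $k$ counters have reached $(q+1)w>f$. Each did so by a jump, a step outside runs, or the last step of a run, and all of these are recorded. In both cases $z\ge f$.

Item 3 creates at most $n/R$ records, so there are $O(n/\ell^3)$ records in all, taking $O(n/\ell)$ bits. There are also $O(n/\ell^3)$ pieces, eras and heavy elements. The instances have total length at most $n$, and each has $O(\lambda)$ structures. \qed
\end{proof}

\subsection{Assigning Owners to the Occurrences}\label{sec:owners}

For each color $d$ we process the tree of paths bottom-up. The {\em pending} elements of the pair $(d,h)$ are the occurrences of $d$ with home $h$, together with the elements of color $d$ passed up by the children of $h$. Occurrences are {\em plain} elements of weight $1$. The other elements are {\em tokens}, created as follows.
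\begin{itemize}
\item The pair is {\em closed} if $h$ is the root, or if there are at least $\tau$ pending elements, or at least two pending tokens. Then $h$ becomes the {\em owner} of all these elements. If $h$ is not the root and $d$ is not frequent on $h$, we create and pass up one token. It has color $d$ and weight $f_{\topv(h)}(d)<W$, and is placed at any occurrence of $d$ in $\topv(h)$.
\item Otherwise the pair is {\em open}, and all its pending elements are passed up.
\end{itemize}

\begin{lemma}\label{lem:pending}
There are $O(n/\tau)$ tokens and closed non-root pairs. For $v\in h$, the pending elements of $(d,h)$ that lie in $v$ weigh at most $f_v(d)$ in total, with equality if $d$ is not frequent on $h$.
\end{lemma}
\begin{proof}
A closed non-root pair with at most one pending token owns at least $\tau-1$ plain elements, so there are $T_1\le n/(\tau-1)$ of these. The $T_2$ others own at least two tokens each. At most $T_1+T_2$ tokens are created, so $T_2\le T_1$.

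By induction, a child $h'$ passes up elements inside $\topv(h')$ of total weight at most $f_{\topv(h')}(d)$, with equality if $d$ is not frequent on $h'$. The second claim follows because $\topv(h')$ is inside $v$ or disjoint from it. \qed
\end{proof}

We conceptually insert each token into $E$ just after the position where it is placed, obtaining a sequence of $O(n)$ elements. Two sparse sets translate indices between the sequences: one holds the pairs (position, depth of creation) of the tokens, and the other holds their new indices. Each token stores its weight and depth of creation in $O(\lambda)$ bits.

A {\em bunch} is the set of pending elements of an open pair $(d,h)$ such that $d$ and the parent of $h$ form a closed pair. It has fewer than $\tau$ elements and at most one token. The pending elements of any open pair lie in a single bunch. An element $e$ whose owner has depth $\delta'$ gets two labels:
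\begin{itemize}
\item $\Lambda_1(e)=\delta'$ if the color of $e$ is not frequent on its owner, and $\bot$ otherwise.
\item $\Lambda_2(e)=(\delta',\beta)$ if $e$ is in a bunch, and $\bot$ otherwise. Here $\beta$ is the weight of the token of the bunch, or $0$ if it has none.
\end{itemize}

\begin{lemma}\label{lem:owner}
With $O(n\lambda^2/\tau)$ bits, both labels of any element can be computed in $O(1)$ units.
\end{lemma}
\begin{proof}
Tokens store their labels. Consider an occurrence $x$ of color $d$, and let $h_i$ be the ancestor of its home at depth $i$. Its owner is $h_{\delta'}$, where $\delta'$ is the largest $i$ with $(d,h_i)$ closed. We find $\delta'$ by binary search with markers, as in longest prefix matching~\cite{WVTP97}.

For each closed non-root pair $(d,h)$, and each $i>0$ obtained by clearing zero or more of the lowest bits of $\delta(h)$, we create a key made of $d$ and the depth-$i$ ancestor of $h$. Its value is the depth of the deepest ancestor of that path, itself included, that is closed for $d$. The search starts with $i=0$. For $b=\lambda-1,\ldots,0$, it adds $2^b$ to $i$ if $h_{i+2^b}$ exists and $(d,h_{i+2^b})$ is a key. As long as $i$ agrees with the leading bits of $\delta'$, the test succeeds at every 1-bit of $\delta'$. Hence the search ends with $i\ge\delta'$. The value of the last key found is then $\delta'$, and $\delta'=0$ if none is found.

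The stored frequent pairs now give $\Lambda_1$. Position $x$ is in a bunch exactly when its home is not its owner, and that bunch comes from $(d,h_{\delta'+1})$. For each bunch with a token, we add its pair as a key of a second type, with value $\beta$. One more lookup gives $\Lambda_2$.

We cannot afford to store these $M=O(n\lambda/\tau)$ keys. Instead we hash them to $[1..M\ell]$ with a function from a universal family~\cite{CW79}, and store the hashed keys and their values as a sparse set. A fixed lookup goes wrong only if its key collides with a different stored key, which has probability at most $1/\ell$. The error-free computation for $x$ makes at most $\lambda+1$ lookups. So, for some hash function, only $O(n\lambda/\ell)$ positions meet an error. We store their labels in another sparse set, which is consulted first. The space is $O(M\lambda+n\lambda^2/\ell)$ bits. \qed
\end{proof}

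Both label alphabets have size $\plog$, and we index $\Lambda_1$ and $\Lambda_2$ with Lemma~\ref{lem:label}.

\subsection{Supporting Closed Colors}\label{sec:closed}

The elements in $\topv(h)$ with $\Lambda_1=\delta(h)$ are exactly those owned by $h$ whose colors are not frequent on $h$. They form an instance, say of length $m$, whose intervals are its intersections with the $v\in h$. We access it by $\rankop$ and $\selop$ on $\Lambda_1$. By Lemma~\ref{lem:pending}, $g_v(d)=f_v(d)<W$ for each of its colors, so hints $0$ suffice.

We build Lemma~\ref{lem:dense} for each power of two $K\ge1$ with $m/(WR)\le K<2m$. In addition, for each positive integer $f<W$, we take the first $\lfloor m/(WR)\rfloor$ colors whose weight reaches at least $f$ along $h$, or all of them if there are fewer. For each we store the record $(|u|,d,f)$, where $u\in h$ is the interval at which color $d$ does so.

\begin{lemma}\label{lem:closed}
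For a large query $v\in h$, the colors $d$ that are not frequent on $h$ and have $(d,h)$ closed can be settled in $O(k)$ units using $O(n\lambda^2/\tau)$ bits.
\end{lemma}
\begin{proof}
If $k\le m/(WR)$, we take the $k$ largest values recorded by time $|v|$. A color with $g_v(d)=f>0$ has either been recorded with value $f$, or been preceded by $k$ colors that were, so it is settled. If $k>m/(WR)$, we use Lemma~\ref{lem:dense} with the smallest power of two $K\ge\min(k,m)$.

Over all paths, the instances have total length $O(n)$ and $O(n/\tau)$ heavy elements. Each has $O(\lambda)$ structures and at most $m/R$ records. \qed
\end{proof}

\subsection{Supporting Open Colors}\label{sec:open}

Let $v\in h$. An element of color $d$ is {\em live} in $v$ if it lies in $v$, the pair $(d,h)$ is open, and the element is pending at this pair. Equivalently, it lies in $v$, its owner has depth less than $\delta(h)$, and it is either plain or a token created at depth greater than $\delta(h)$. We can test this in $O(1)$ units.

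In this subsection $g_v(d)$ is the total weight of the live elements of color $d$. By Lemma~\ref{lem:pending}, $g_v\le f_v$, with equality on the colors that remain to be settled. The live elements of a color number fewer than $\tau$ and share a label $\Lambda_2=(\delta',\beta)$ with $\delta'<\delta(h)$. If there are any, their weight belongs to
\[
V_\beta=\{f\ge1 : f<\tau\ \text{ or }\ \beta\le f<\beta+\tau\}.
\]
Thus each label involves at most $2\tau$ frequencies. We build a structure for each label $y=(\delta',\beta)$ and each $f\in V_\beta$.

An element $e$ with label $y$ and color $d$ is a {\em hit} in $v$ if it is live in $v$ and $g_v(d)\ge f$. Let $\kappa(e)$ be the smallest interval, on any path, in which $e$ is a hit, if there is one. If $\delta(h)>\delta'$, the elements with label $y$ that are live in a subinterval of $v$ are also live in $v$. Hence $e$ is a hit in $v$ if and only if $\kappa(e)\subseteq v$.

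For each path $h$, we sort the elements with $\kappa(e)\in h$ by $|\kappa(e)|$, and put the $r$-th one in {\em tier} $\lfloor\lg\lceil r/\ell^2\rceil\rfloor$. Tier $i$ has at most $2^i\ell^2$ elements and, if nonempty, is preceded by $(2^i-1)\ell^2$ elements. For each nonempty tier $i\ge1$, we store explicitly the value $|\kappa(e)|$ of its first element. The {\em priority} of $e$ is the pair formed by the depth of the path of $\kappa(e)$ and the tier of $e$. A greater depth is better and, at equal depth, a lower tier is better.

We cut the sequence of elements with label $y$ into {\em blocks} of $\tau^2$ elements. The {\em leader} of a block is an element with the best priority, and the block takes that priority. Blocks in which no $\kappa(e)$ is defined have no priority. One sparse set holds all the tuples $(y,f,\text{priority},\text{block number})$, each with the offset of the leader as its value. With it we can count or list the blocks of a given priority in any range.

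\begin{lemma}\label{lem:call}
Let $v\in h$, let $y=(\delta',\beta)$ with $\delta'<\delta(h)$, and let $f\in V_\beta$. If $v$ has $H$ hits for $y$ and $f$, then in $O(\min(H,k)+\ell^2)$ units we can give an estimate of at least $f$ either to $k$ colors or to every color with a hit.
\end{lemma}
\begin{proof}
By $\rankop$ on $\Lambda_2$ we find the blocks contained in $v$, and the at most two {\em border} blocks that $v$ covers only partly. By predecessor search we find the last tier $i\ge1$ of $h$ whose first element has $|\kappa(e)|\le|v|$. We set $i=0$ if there is none. All elements in the earlier tiers of $h$ are hits, and none in the later tiers is.

A block contained in $v$ is {\em sure} if its priority is better than $(\delta(h),i)$, and {\em doubtful} if it is equal. Every hit lies in a sure, doubtful or border block. The leader $e$ of a sure block is a hit, because $e$ lies in $v$ and either $\kappa(e)$ is on a deeper path, hence inside $v$, or $e$ is in an earlier tier of $h$. There are $O(\ell^2)$ priorities, so we count the sure blocks in $O(\ell^2)$ units.

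If there are at least $k\tau$ sure blocks, we read $k\tau$ of their leaders. Each color has fewer than $\tau$ live elements, so we see at least $k$ colors, and we give them estimate $f$.

Otherwise we read all the sure, doubtful and border blocks, and give each color the total weight of its live elements in them. All the live elements of a color with a hit are hits, so its total is $g_v(d)\ge f$. There are at most $\min(H,k\tau)$ sure blocks. The $(2^i-1)\ell^2$ elements of the earlier tiers are hits that lie in sure or border blocks, so they number at most $\min(H,(k\tau+2)\tau^2)$. Each doubtful block has its leader in tier $i$, so the number of doubtful blocks exceeds this by at most $\ell^2$. Reading a block takes $O(1)$ units. \qed
\end{proof}

\begin{lemma}\label{lem:open}
For a large query $v\in h$, the colors $d$ that are not frequent on $h$ and have $(d,h)$ open can be settled in $O(k)$ units using $O(n\lambda^2/\tau)$ bits.
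\end{lemma}
\begin{proof}
For $f=W+\tau,\ldots,1$, we call Lemma~\ref{lem:call} on each label $(\delta',\beta)$ with $\delta'<\delta(h)$ and $f\in V_\beta$. After each call, we stop if $k$ colors have estimates at least $f$. Consider a color with $g_v(d)=f>0$. If we make the call for its label and $f$ and do not stop, then $Z(d)\ge f$. Otherwise we stopped at some $f'\ge f$, and $z\ge f'$. Hence $g_v$ is settled.

Consider the calls after which we did not stop. Every color with a hit in one of them has an estimate at least as large as the value $f$ of the last of them, so there are fewer than $k$ such colors. Each has hits in at most $2\tau$ calls, and fewer than $\tau$ hits per call. These calls thus have at most $2\tau^2k$ hits in total. There is at most one further call, and there are $O(\ell W\tau)$ calls overall. The cost is $O(k+\ell^3W)=O(k+\ell^{11})=O(k)$ units.

There are $O(n/\tau^2)+\plog$ blocks, each with at most $2\tau$ tuples, so the sparse set takes $O(n\lambda/\tau)$ bits. Each element is sorted for at most $2\tau$ values of $f$, and each stored tier follows a full tier of at least $\ell^2$ elements. The stored tiers therefore take $O(n\tau/\ell)$ bits. \qed
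\end{proof}

Lemma~\ref{lem:small} handles small queries. For large queries, Lemmas~\ref{lem:frequent}, \ref{lem:closed} and~\ref{lem:open} together settle every color, and Lemma~\ref{lem:settle} extracts the answer. This proves our main theorem.

\begin{theorem}\label{thm:colors}
Let $E[1..n]$ be an array of colors that can be read in time $t_E$ per cell, and let $\mathcal F$ be a laminar family of intervals. For any integer $t$ with $\lg\lg n\le t\le\lg^{1/4}n$, there is an index of $O(n/t)$ bits that, given $v\in\mathcal F$ and $k$, reports $k$ most frequent colors of $v$, in order and with their frequencies, in $O(k\,t^{O(1)}\,t_E)$ worst-case time.
\end{theorem}

Randomness is used only to choose the tables of Lemma~\ref{lem:label} and the hash function of Lemma~\ref{lem:owner}. By Markov's inequality, each choice meets its space bound with constant probability, and this can be checked. The index can therefore be built in expected polynomial time.

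\section{Retrieving Documents}\label{sec:docs}

We concatenate the documents, ending each with a separator that does not occur in patterns, and build a CSA on the result. A bitvector of $D\lg(n/D)+O(D)+O(n\lg\lg n/\lg n)$ bits maps text positions to documents in constant time~\cite{RRR07}. As in the bounds quoted in the Introduction, we count it in $|\CSA|$. It takes $o(n)$ bits when $D=o(n)$.

Let $E[i]$ be the document containing the $i$-th smallest suffix, so that $t_E=O(\tsa)$. Let $\mathcal F$ consist of the nonempty suffix array ranges of all patterns. If the ranges of two patterns intersect, one pattern is a prefix of the other, so $\mathcal F$ is laminar. The frequency of $d$ in the range of $P$ is the term frequency of $P$ in document $d$. Theorem~\ref{thm:colors} now gives the following.

\begin{theorem}\label{thm:docs}
For any CSA and any integer $t$ with $\lg\lg n\le t\le\lg^{1/4}n$, an index of $|\CSA|+O(n/t)$ bits answers top-$k$ document retrieval queries in $O(\tse+k\,\tsa\,t^{O(1)})$ time. In particular, $|\CSA|+o(n)$ bits suffice for time $O(\tse+k\,\tsa(\lg\lg n)^{O(1)})$.
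\end{theorem}

For any constant $\epsilon>0$, the index of Grossi and Vitter~\cite{GV05} takes $O(n\lg\sigma)$ bits and has $\tsa=O(\lg^\epsilon n)$ and, for packed patterns, $\tse=O(p/\lg_\sigma n+\lg^\epsilon n)$; see also~\cite{KK23}. For $\sigma=\plog$, the index of Ferragina~\etal~\cite{FMMN07} has $\tse=O(p)$ and $\tsa=O(\lg^{1+\epsilon}n)$. It takes $nH_r+o(n)$ bits, where $H_r$ is the $r$-th order empirical entropy of the text, for any $r\le\alpha\lg_\sigma n$ and constant $\alpha<1$. Using these indexes with $\epsilon/2$ in place of $\epsilon$ absorbs our overhead.

\begin{corollary}
For any constant $\epsilon>0$, top-$k$ document retrieval queries can be answered
\begin{enumerate}
\item in $O(p/\lg_\sigma n+k\lg^\epsilon n)$ time using $O(n\lg\sigma)$ bits, for every $\sigma\ge2$;
\item in $O(p+k\lg^{1+\epsilon}n)$ time using $nH_r+D\lg(n/D)+O(D)+o(n)$ bits, for $\sigma=\plog$ and $r$ as above.
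\end{enumerate}
\end{corollary}

\section{Conclusions}

We have shown that, with $o(n)$ bits on top of a single CSA, finding the $k$ documents where a pattern is most frequent costs only a factor $(\lg\lg n)^{O(1)}$ more than locating $k$ arbitrary occurrences. The central step is to divide the suffixes into groups that need candidate lists at few scales, in such a way that the groups can be recomputed from the document array instead of being stored. The construction uses no property of strings other than the laminarity of their ranges, so it also finds the most frequent colors in the subtrees of any leaf-colored tree.

We have not tried to reduce the exponent of $\lg\lg n$, which is large, nor the construction time. Our result also does not remove the overhead entirely. It remains open whether $O(k)$ accesses are possible with $O(n)$ extra bits, or whether some overhead is forced when the CSA is used as a black box. Finally, our analysis relies on frequencies being sums of unit contributions. It would be interesting to obtain similar bounds for other measures of relevance, such as term proximity.

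\end{document}
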